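\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\be}{\mathbf e}
\newcommand{\PG}{(\varphi,\Gamma_K)}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\unr}{unr}

\title{Paraboline variation via Pl\"ucker coordinates}
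\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergdall proved that, in a refined family of $(\varphi,\Gamma)$-modules, the non-critical steps of the triangulation at a very $\varphi$-regular classical point extend over an affinoid neighborhood. We give a short proof by interpolating the determinants of the steps. It uses neither torsion $(\varphi,\Gamma)$-modules nor modifications of the base, and it applies at every classical point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. Eigenvarieties give rise to families of $(\varphi,\Gamma)$-modules whose fibers are successive extensions of rank one objects. Near most classical points these pointwise filtrations, called triangulations, are the fibers of a filtration of the family \cite{KPX,Liu}. Near a critical point they are not, and Bergdall \cite{Bergdall} determined which of their steps do vary analytically. The purpose of this note is to give a short proof of his theorem. The body of the text treats any finite extension $K/\Q_p$, but we describe the result first for $K=\Q_p$.

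\subsection{Non-critical steps}
Let $X$ be a reduced affinoid space. A refined family over $X$ consists of a $(\varphi,\Gamma)$-module $D$ of rank $d$ over the relative Robba ring $\cR_X$, characters $\delta_1,\dotsc,\delta_d:\Q_p^\times\to\mathcal O(X)^\times$, and a set $X_{\cl}$ of classical points, at which $D$ is crystalline. The axioms are recalled in Section \ref{subsec:refined}. The essential one is that $D_y$ has a triangulation with graded pieces $\cR(\delta_{1,y}),\dotsc,\cR(\delta_{d,y})$ for a Zariski dense set of classical points $y$.

At every point $u$ near a classical point, $D_u$ turns out to have a unique triangulation $P_{u,\bullet}$ whose characters $\tilde\delta_{i,u}$ agree with the $\delta_{i,u}$ up to integer powers of the identity character. This is the canonical triangulation. Its step $P_{u,i}$ is called non-critical if
\[
\tilde\delta_{1,u}\dotsm\tilde\delta_{i,u}=\delta_{1,u}\dotsm\delta_{i,u}.
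\]
At a classical point this means that $P_{u,i}$ carries the $i$ smallest Hodge--Tate weights of $D_u$. The non-critical steps form a filtration $P^{\nc}_{u,\bullet}$, the maximal non-critical parabolization.

\subsection{Variation in refined families}
Here is the result.

\begin{theoremA}[Theorem \ref{thm:main}]
Let $D$ be a refined family over $X$ and let $x_0\in X_{\cl}$. Over some affinoid neighborhood $U$ of $x_0$ there is a filtration
\[
0=P_0^{\nc}\subsetneq P_1^{\nc}\subsetneq\dotsb\subsetneq P_\ell^{\nc}=D|_U
\]
by saturated $(\varphi,\Gamma)$-submodules, each a refined family, whose fiber at every $u\in U$ consists of steps of $P^{\nc}_{u,\bullet}$ and whose fiber at $x_0$ is all of $P^{\nc}_{x_0,\bullet}$.
\end{theoremA}

This is the main theorem of \cite{Bergdall}, where it is proved under the further assumption that $x_0$ is very $\varphi$-regular. We do not need that assumption.

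The case of a regular non-critical point is due to Kedlaya, Pottharst and Xiao \cite{KPX} and to Liu \cite{Liu}. The method of \cite{KPX} is to construct a morphism $\cR_X(\delta_1)\to D$, pass to its cokernel, and repeat. At a critical point one of these cokernels has torsion in its fiber. To continue, Bergdall develops triangulations and base change for families of $(\varphi,\Gamma)$-modules with torsion. He creates matching torsion at the nearby points and, on reaching a non-critical index, removes it layer by layer. His argument also takes as input the pointwise triangulations of \cite[Theorem 6.3.13]{KPX}, which are obtained by blowing up $X$. We know of no other proof at critical points.

Our induction takes no quotient of the family, so no torsion appears. Put $\Delta_i=\delta_1\dotsm\delta_i$. For \emph{every} $i$, critical or not, we construct a morphism
\[
\be_i:\cR_X(\Delta_i)\longrightarrow\wedge^iD
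\]
whose fibers near $x_0$ are non-zero and land in $\wedge^iP_{u,i}$. Once $\be_i$ is known, the inclusion $P_{u,i}\subset P_{u,i+1}$ becomes a linear equation for $\be_{i+1}$. The equation has at most one line of solutions at $x_0$ and has a non-zero solution at a dense set of points. It therefore has a solution over $X$ which is non-zero at $x_0$. If $i$ is a non-critical index, then $\be_i$ is a split injection of modules at $x_0$, hence near $x_0$. Cramer's rule then gives a projector on $D$ whose image is the required submodule.

The pointwise triangulations come out of this construction. The only deep input about families is the finiteness of Galois cohomology \cite{KPX}, which \cite{Bergdall} also uses, and we never have to compute an $H^1$ or an $H^2$.

Exterior powers have a long history in this subject. Bella\"iche and Chenevier \cite[Chapter 4]{BC} applied Kisin's interpolation of crystalline periods \cite{Kisin} to them, and Bergdall uses them for his second theorem, on ramification of weights, which we do not discuss. The work closest to ours is that of Liu \cite{Liu}. He builds global triangulations near regular non-critical points from periods of the $\wedge^iD$, which he obtains from his theory of finite slope subspaces. We also borrow from him the device of working on one closed annulus and then applying Frobenius. The description of a degenerating flag by its Pl\"ucker coordinates goes back to Drinfeld. For $(\varphi,\Gamma)$-modules it appears in \cite{EGH} and, following de Daruvar, in \cite{CMQ}. A formal relative of Proposition \ref{prop:plucker}, deduced from the blow-ups of \cite{KPX}, is in \cite[\S3.7]{BHS}.

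What we add is to impose the incidence equation before applying cohomology and base change, and to recover each non-critical step separately from its determinant. The first of these is the reason that no multiplicity one hypothesis on $\wedge^iD_{x_0}$ is needed.

\subsection{Organization}
Section \ref{sec:review} collects the results we quote about $\PG$-modules. Section \ref{sec:triangulations} treats triangulations over a field and two formulas of exterior algebra. Section \ref{sec:families} contains three lemmas for passing from fibers to families. The theorem is proved in Section \ref{sec:variation}.

\subsection{Notations and conventions}
Let $K/\Q_p$ be finite, with ramification index $e_K$ and inertial degree $f_K$. Put $\Gamma_K=\mathrm{Gal}(K(\mu_{p^\infty})/K)$, and let $F'$ be the largest unramified extension of $\Q_p$ inside $K(\mu_{p^\infty})$. The letter $L$ denotes a finite extension of $\Q_p$ for which the set $\Sigma_K$ of embeddings $K\to L$ has $[K:\Q_p]$ elements.

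Characters are continuous. For $n\in\Z^{\Sigma_K}$, let $z^n$ be the character $a\mapsto\prod_\tau\tau(a)^{n_\tau}$ of $K^\times$. Weights are normalized by $\wt_\tau(z^n)=-n_\tau$. Let $\unr(\phi)$ be the unramified character sending uniformizers to $\phi$. Two characters are \emph{homothetic}, written $\delta\sim\delta'$, if their ratio is some $z^n$. Comparing weights shows that $\unr(\phi)\sim\unr(\phi')$ only if $\phi=\phi'$.

Throughout, $X=\Sp A$ is a reduced $L$-affinoid space and $L(x)$ is the residue field at $x\in X$. Affinoid subdomains of $X$ are again reduced \cite[\S7.3.2]{BGR}.

\section{Recollections on $\PG$-modules}\label{sec:review}

We fix terminology and state the results that we take from \cite{KPX}.

\subsection{The relative Robba ring}
Let $\cR_A^{[s,r]}$ be the ring of functions on the product over $\Q_p$ of $X$ with the annulus $p^{-r/(p-1)}\le|T|\le p^{-s/(p-1)}$ over $F'$. Put $\cR^r_A=\bigcap_{0<s\le r}\cR_A^{[s,r]}$ and $\cR_A=\bigcup_{r>0}\cR_A^r$. Elements of these rings are Laurent series with coefficients in $F'\otimes_{\Q_p}A$. For small $r$ the rings carry an $A$-linear action of $\Gamma_K$, and there are compatible $A$-linear Frobenius maps $\varphi:\cR_A^{[s,r]}\to\cR_A^{[s/p,r/p]}$.

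A $\PG$-module $M$ over $X$ is the base change to $\cR_A$ of a finite projective $\cR_A^r$-module $M^r$, for some small $r$, equipped with an isomorphism $\varphi^*M^r\simeq M^{r/p}:=M^r\otimes\cR_A^{r/p}$ and a commuting continuous semilinear action of $\Gamma_K$. Its fiber $M_x=M\otimes_AL(x)$ is a $\PG$-module over $L(x)$. The ring $\cR_L$ is a finite product of B\'ezout domains, and $\PG$-modules over $L$ are free.

The word \emph{morphism} and the symbol $\Hom$ refer to maps commuting with $\varphi$ and $\Gamma_K$. A \emph{linear} map is only required to be $\cR_A$-linear. We call a morphism \emph{split} if it has a linear left inverse, and we call a $\PG$-submodule \emph{saturated} if its inclusion is split. The quotient by a saturated submodule is a $\PG$-module.

\begin{lemma}\label{lem:fibers}
Let $f$ be a linear map between finite projective $\cR_A$-modules. The set of $x\in X$ with $f_x=0$ is Zariski closed. If it is all of $X$, then $f=0$.
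\end{lemma}

\begin{proof}
After adding complements we may assume that the modules are free. Expand the Laurent coefficients of the matrix entries of $f$ in a $\Q_p$-basis of $F'$. The set in question is the common zero locus of the resulting elements of $A$. Since $A$ is reduced, an element vanishing at every point is zero.
\end{proof}

\subsection{Modules of rank one}
A character $\delta:K^\times\to A^\times$ defines a $\PG$-module $\cR_A(\delta)$ of rank one, compatibly with tensor products and base change \cite[\S6.2]{KPX}. We write $M(\delta)=M\otimes\cR_A(\delta)$.

\begin{proposition}[{\cite[Proposition 6.2.8 and Corollary 6.2.9]{KPX}}]\label{prop:rank-one}
Let $\delta,\delta':K^\times\to L^\times$ be characters.
\begin{enumerate}
\item The space $\Hom(\cR_L(\delta),\cR_L(\delta'))$ has dimension one if $\delta=\delta'z^n$ with all $n_\tau\ge0$, and is zero otherwise.
\item Every non-zero $\PG$-submodule of $\cR_L(\delta)$ is isomorphic to $\cR_L(\delta z^n)$ for some $n$ with all $n_\tau\geq 0$.
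\end{enumerate}
\end{proposition}

By (a), a non-zero morphism $\cR_L(\delta)\to\cR_L(\delta')$ is an isomorphism if and only if $\delta=\delta'$. Part (b) has the following standard consequence.

\begin{corollary}\label{cor:saturate}
A non-zero morphism $f:\cR_L(\delta)\to M$ of $\PG$-modules over $L$ is injective. Its image lies in a saturated submodule isomorphic to $\cR_L(\delta')$ for some $\delta'\sim\delta$.
\end{corollary}

\begin{proof}
Applying (b) to the image of the dual of $f$, we factor that dual as
\[
M^\vee\twoheadrightarrow\cR_L(\delta^{-1}z^n)\hookrightarrow\cR_L(\delta^{-1}).
\]
The first arrow has a linear section, and the second is given in bases by a non-zero-divisor. Now dualize again.
\end{proof}

\subsection{Galois cohomology}
The Herr complex $C^\bullet(M)$ of a $\PG$-module $M$ over $X$ is a complex of $A$-modules in degrees $0,1,2$. It is functorial in $M$, it satisfies $C^\bullet(M)\otimes_AL(x)=C^\bullet(M_x)$, and its cohomology in degree zero is $\Hom(\cR_A,M)$. Its terms are $A$-module direct summands of $M$ or $M^{\oplus2}$, so they are flat over $A$ by \cite[Corollary 2.1.5]{KPX}.

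\begin{theorem}[{Kedlaya--Pottharst--Xiao \cite[\S4.4]{KPX}}]\label{thm:finite}
The cohomology groups of $C^\bullet(M)$ are finite $A$-modules.
\end{theorem}

\section{Triangulations and exterior powers}\label{sec:triangulations}

This section contains what we need about a single fiber.

\subsection{Parabolizations and triangulations}\label{subsec:triangulations}
Following Chenevier \cite{Chenevier}, a \emph{parabolization} of a $\PG$-module $D$ is a chain $0=P_0\subsetneq\dotsb\subsetneq P_\ell=D$ of saturated submodules. A \emph{subparabolization} is obtained by omitting some intermediate steps. If $P_i/P_{i-1}\simeq\cR_L(\eta_i)$ for every $i$, then $P_\bullet$ is a \emph{triangulation} with \emph{parameter} $(\eta_1,\dotsc,\eta_\ell)$.

\begin{lemma}\label{lem:unique}
Let $P_\bullet$ be a triangulation of a $\PG$-module $D$ over $L$, with parameter $(\eta_1,\dotsc,\eta_d)$. Assume that no two of the $\eta_j$ are homothetic.
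\begin{enumerate}
\item If $\eta\sim\eta_{i+1}$, then every morphism $\cR_L(\eta)\to D/P_i$ lands in $P_{i+1}/P_i$. In particular, $\dim_L\Hom(\cR_L(\eta),D/P_i)\le1$.
\item Let $0=P'_0\subset\dotsb\subset P'_i$ be saturated submodules of $D$ with $P_j'/P'_{j-1}\simeq\cR_L(\eta_j')$ and $\eta'_j\sim\eta_j$. Then $P'_j=P_j$ for all $j\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:rank-one}(a), there is no non-zero morphism from $\cR_L(\eta)$ to a graded piece of $D/P_{i+1}$, and at most a line of morphisms to $P_{i+1}/P_i$. This gives (a). For (b), suppose that $P'_{j-1}=P_{j-1}$. Then $P'_j\subset P_j$ by (a), and both are direct summands of $D$ of rank $j$.
\end{proof}

Crystalline modules supply examples, through Berger's equivalence with filtered $\varphi$-modules (\cite[Th\'eor\`eme A]{Berger}; compare \cite[Proposition 2.4.1]{BC}). Let $D$ be crystalline over $L$, and suppose that $\varphi^{f_K}$ has distinct eigenvalues $\phi_1,\dotsc,\phi_d\in L^\times$ on $D_{\mathrm{cris}}(D)$. This ordering of the eigenvalues determines a triangulation $P_\bullet$, with crystalline subquotients, whose parameter is
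\begin{equation}\label{eq:crys}
\bigl(\unr(\phi_1)z^{-k_1},\dotsc,\unr(\phi_d)z^{-k_d}\bigr).
\end{equation}
Here $k_{1,\tau},\dotsc,k_{d,\tau}$ are the $\tau$-Hodge--Tate weights of $D$ in some order. Suppose that they are distinct for each $\tau$. Then $P_i$ is called \emph{non-critical} if $k_{1,\tau},\dotsc,k_{i,\tau}$ are the $i$ smallest of them for each $\tau$. The triangulation is non-critical if all its steps are.

\subsection{Two formulas of exterior algebra}\label{subsec:exterior}
Let $D$ be a finite projective module over a commutative ring $R$. Given $v_1,\dotsc,v_i\in D$, put
\[
\omega=v_1\wedge\dotsb\wedge v_i,\qquad \omega_a=(-1)^{a-1}v_1\wedge\dotsb\wedge\widehat{v_a}\wedge\dotsb\wedge v_i .
\]
The tensor $\sum_a\omega_a\otimes v_a$ is multilinear and alternating in the $v_a$. So there are linear maps
\begin{align*}
c&:\wedge^iD\otimes\wedge^{i+1}D\to\wedge^{i-1}D\otimes\wedge^{i+2}D, & c(\omega\otimes w)&=\sum_{a}\omega_a\otimes(v_a\wedge w),\\
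q&:(\wedge^iD)^\vee\otimes\wedge^iD\to\End_R(D), & q(\mu\otimes\omega)(v)&=\sum_a\mu(v\wedge\omega_a)\,v_a .
\end{align*}
For $i=0$ we set $\wedge^{-1}D=0$, and both maps are zero. They commute with base change and with isomorphisms of modules. In particular, $c$ is a morphism when $D$ is a $\PG$-module. The next lemma is classical: (a) is the incidence relation between Pl\"ucker coordinates, and (b) is Cramer's rule.

\begin{lemma}\label{lem:exterior}
Suppose that $v_1,\dotsc,v_i$ are part of a basis of $D$, and let $P$ be their span.
\begin{enumerate}
\item If $h\in R$ is a non-zero-divisor, then the kernel of $w\mapsto c(h\omega\otimes w)$ is the image of the natural injection $\wedge^iP\otimes D/P\to\wedge^{i+1}D$.
\item If $\mu(\omega)=1$, then $q(\mu\otimes\omega)$ is a projector with image $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The target of $c$ is free, so we may take $h=1$. The $\omega_a$ are part of a basis of $\wedge^{i-1}D$. Hence $w$ is in the kernel exactly when $v_a\wedge w=0$ for all $a\le i$. This says that each basis monomial occurring in $w$ involves all of $v_1,\dotsc,v_i$.

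(b) The image lies in $P$. For $b\le i$, the product $v_b\wedge\omega_a$ is $\omega$ if $a=b$ and zero otherwise, so $v_b$ is fixed.
\end{proof}

\section{Morphisms and submodules in families}\label{sec:families}

The three lemmas of this section respectively produce a morphism, show that it is split, and turn it into a submodule. The first is a form of cohomology and base change, in the spirit of \cite[\S6.3]{KPX}. We state it for the kernel of a morphism, which need not itself be a $\PG$-module or commute with base change.

\begin{lemma}\label{lem:lift}
Let $g:M\to M'$ be a morphism of $\PG$-modules over $X$, and let $\delta:K^\times\to A^\times$ be a character. For $x\in X$ put
\[
H_x=\{f\in\Hom(\cR_{L(x)}(\delta_x),M_x) : g_x\circ f=0\}.
\]
Let $Z\subset X$ be Zariski dense and let $V$ be a Zariski open neighborhood of a point $x_0$. Assume that $\dim_{L(x_0)}H_{x_0}\le1$ and that $H_y\ne0$ for all $y\in Z\cap V$. Then there is a morphism $\be:\cR_A(\delta)\to M$ with $g\circ\be=0$ and $\be_{x_0}\neq0$.
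\end{lemma}

\begin{proof}
After twisting, $\delta=1$. Let $C^\bullet$ be the shifted cone of $C^\bullet(M)\to C^\bullet(M')$, so that $C^n=C^n(M)\oplus C^{n-1}(M')$. Then
\[
H^0(C^\bullet)=\{\be\in\Hom(\cR_A,M): g\circ\be=0\},\qquad H^0(C^\bullet\otimes_AL(x))=H_x.
\]
The complex $C^\bullet$ consists of flat $A$-modules in degrees $0,\dotsc,3$, and its cohomology is finite by Theorem \ref{thm:finite}. Over a noetherian ring, such a complex receives a quasi-isomorphism from a complex $N^\bullet$ of finite projective modules in the same degrees, and this remains a quasi-isomorphism after any base change \cite[\S5, Lemmas 1 and 2]{Mumford}. Thus the differential $\partial:N^0\to N^1$ satisfies $\ker\partial=H^0(C^\bullet)$ and $\ker\partial_x=H_x$, compatibly with specialization.

Choose $a\in A$ with $x_0\in\{a\ne0\}\subset V$ such that $N^0[1/a]$ and $N^1[1/a]$ are free. Let $\rho$ be the rank of $\partial_{x_0}$. Changing $a$, we may assume that some $\rho\times\rho$ minor of $\partial$ is a unit in $A[1/a]$. In suitable bases over $A[1/a]$ we then have
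\[
\partial=\begin{pmatrix}1_\rho&0\\0&\beta\end{pmatrix},
\]
where $\beta$ has $\dim H_{x_0}\le1$ columns. The points $y\in Z$ with $a(y)\neq0$ are dense in the non-empty reduced scheme $\Spec A[1/a]$, and $\ker\beta_y\ne0$ at each of them. So $\beta$ has exactly one column, and this column vanishes at all such $y$. Hence $\beta=0$. The last basis vector of $N^0[1/a]$ therefore lies in $(\ker\partial)[1/a]$, and it is non-zero at $x_0$. Clearing its denominator gives $\be$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\be:\cR_A(\delta)\to M$ be a morphism of $\PG$-modules over $X$. If $\be_{x_0}$ is split, then $\be$ is split over some affinoid neighborhood of $x_0$.
\end{lemma}

\begin{proof}
After twisting, $\delta=1$, and we regard $\be$ as an element of $M$ fixed by $\varphi$. Take $r$ so small that $\be\in M^r$ and that a left inverse of $\be_{x_0}$ is defined over $\cR^r_{L(x_0)}$. Let
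\[
I=\{\lambda(\be):\lambda\in(M^r)^\vee\}\subset\cR_A^r.
\]
This ideal is finitely generated and its formation commutes with base change, because $M^r$ is finite projective. The isomorphism $\varphi^*M^r\simeq M^{r/p}$ sends $\be\otimes1$ to $\be$, so
\begin{equation}\label{eq:ideal}
\varphi(I)\cR_A^{r/p}=I\cR_A^{r/p}.
\end{equation}

Let $a_1,\dotsc,a_m$ generate the maximal ideal of $A$ at $x_0$. By the choice of $r$ we can write $1=h+\sum_ja_jb_j$ with $h\in I\cR_A^{[r/p,r]}$ and $b_j\in\cR_A^{[r/p,r]}$. Let $U=\Sp B$ be the neighborhood of $x_0$ on which all $|a_j|\le|p|^N$. The $b_j$ are bounded, so for large $N$ the element $\sum_ja_jb_j$ has supremum norm less than one in $\cR_B^{[r/p,r]}$. Then $h$ is a unit in that ring.

Applying $\varphi$ repeatedly and using \eqref{eq:ideal}, we find that $I$ generates the unit ideal of $\cR_B^{[r/p^{n+1},r/p^n]}$ for every $n\ge0$. Finitely many elements of $\cR_B^r$ which generate the unit ideal on each of these annuli generate the unit ideal of $\cR^r_B$ \cite[Lemma 2.1.11]{KPX}. So some linear form on $M|_U$ takes the value $1$ on $\be$.
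\end{proof}

\begin{lemma}\label{lem:glue}
Let $D$ be a $\PG$-module of rank $d$ over $X$, and let $\be:\cR_A(\delta)\to\wedge^iD$ be a split morphism. Suppose that for each $x\in X$ we are given a saturated submodule $Q_x\subset D_x$ of rank $i$ such that $\be_x$ lands in $\wedge^iQ_x$. Then $\wedge^iQ_x\simeq\cR_{L(x)}(\delta_x)$ for all $x$, and
\[
P=\{v\in D: v_x\in Q_x\text{ for all }x\in X\}
\]
is a saturated $\PG$-submodule of $D$ with fibers $P_x=Q_x$.
\end{lemma}

\begin{proof}
The map $\be_x:\cR_{L(x)}(\delta_x)\to\wedge^iQ_x$ is a split injection of rank one modules, hence an isomorphism. Let $\lambda$ be a linear left inverse of $\be$. View the projector $\be\circ\lambda$ as an element of $(\wedge^iD)^\vee\otimes\wedge^iD$, and put
\[
\pi=q(\be\circ\lambda)\in\End_{\cR_A}(D).
\]
The fiber of $\be\circ\lambda$ at $x$ is a projector onto $\wedge^iQ_x$. It thus has the form $\mu\otimes\omega$, where $\omega$ is the wedge of a basis of $Q_x$ and $\mu(\omega)=1$. By Lemma \ref{lem:exterior}(b), $\pi_x$ is a projector onto $Q_x$. Lemma \ref{lem:fibers} now shows that $\pi^2=\pi$, that $\pi$ has trace $i$, and that $P=\ker(1-\pi)$. So $P$ is a direct summand of rank $i$ with fibers $Q_x$.

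By its definition $P$ is stable under $\varphi$ and $\Gamma_K$. If $r$ is small enough that $\pi$ is defined on $D^r$, then $P$ is the base change of the summand $P^r=\pi(D^r)=P\cap D^r$. This summand inherits a continuous action of $\Gamma_K$, and $\varphi(P^r)\subset P^{r/p}$. The induced map $\varphi^*(D^r/P^r)\to D^{r/p}/P^{r/p}$ is a surjection between projective modules of rank $d-i$, hence an isomorphism. It follows that $\varphi^*P^r\to P^{r/p}$ is an isomorphism too.
\end{proof}

\section{Variation of the non-critical steps}\label{sec:variation}

We now recall the setting of \cite[\S6]{Bergdall}, construct the morphisms $\be_i$, and deduce the theorem.

\subsection{Refined families}\label{subsec:refined}
A subset $Z\subset X$ \emph{accumulates} at $x$ if $x$ has a basis of affinoid neighborhoods $U$ in which $Z\cap U$ is Zariski dense.

\begin{definition}
A \emph{refined family} over $X$ is a $\PG$-module $D$ of rank $d$, together with characters $\delta_1,\dotsc,\delta_d:K^\times\to A^\times$ and a Zariski dense subset $X_{\cl}\subset X$, subject to the following conditions. Write $\kappa_{i,\tau}=\wt_\tau(\delta_i)\in A$ and $\kappa_i=(\kappa_{i,\tau})_\tau$.
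\begin{itemize}
\item[(RF1)] At every $x\in X$, the $\tau$-Hodge--Tate--Sen weights of $D_x$ are $\kappa_{1,\tau}(x),\dotsc,\kappa_{d,\tau}(x)$.
\item[(RF2)] At $x\in X_{\cl}$, these weights are strictly increasing integers for each $\tau$, and $\delta_{i,x}=\unr(\phi_i(x))z^{-\kappa_i(x)}$ for distinct elements $\phi_1(x),\dotsc,\phi_d(x)$ of $L(x)^\times$.
\item[(RF3)] At $x\in X_{\cl}$, the fiber $D_x$ is crystalline and the $\phi_i(x)$ are its $\varphi^{f_K}$-eigenvalues.
\item[(RF4)] For $x\in X_{\cl}$, let $P_{x,\bullet}$ be the triangulation attached to $(\phi_1(x),\dotsc,\phi_d(x))$, and let $X_{\cl}^{\nc}$ be the set where it is non-critical. For each $C>0$, the set
\[
Z_C=\Bigl\{y\in X^{\nc}_{\cl}:\sum_\tau\bigl(\kappa_{i+1,\tau}(y)-\kappa_{i,\tau}(y)\bigr)>C\text{ for }1\le i<d\Bigr\}
\]
is Zariski dense in $X$ and accumulates at each point of $X_{\cl}$.
\end{itemize}
\end{definition}

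Fix a refined family and put $\Delta_i=\delta_1\dotsm\delta_i$.

\begin{definition}
Let $u\in X$. A triangulation $P_{u,\bullet}$ of $D_u$ with parameter $(\tilde\delta_{1,u},\dotsc,\tilde\delta_{d,u})$ is \emph{adapted} if $\tilde\delta_{i,u}\sim\delta_{i,u}$ for all $i$. Its step $P_{u,i}$ is \emph{non-critical} if $\tilde\delta_{1,u}\dotsm\tilde\delta_{i,u}=\Delta_{i,u}$, that is, if $\wedge^iP_{u,i}\simeq\cR_{L(u)}(\Delta_{i,u})$. The non-critical steps form the \emph{maximal non-critical parabolization} $P^{\nc}_{u,\bullet}$. When $D_u$ has exactly one adapted triangulation, it is called the \emph{canonical} triangulation.
\end{definition}

Let $x\in X_{\cl}$. By \eqref{eq:crys} and (RF2), the triangulation $P_{x,\bullet}$ of (RF4) is adapted, and no two of its characters are homothetic. So Lemma \ref{lem:unique} applies to it, and it is canonical. The two meanings of ``non-critical'' agree for its steps, because $i$ of the $\tau$-weights have sum $\kappa_{1,\tau}(x)+\dotsb+\kappa_{i,\tau}(x)$ exactly when they are the $i$ smallest. In particular, for $y\in X^{\nc}_{\cl}$ the parameter of $P_{y,\bullet}$ is exactly $(\delta_{1,y},\dotsc,\delta_{d,y})$.

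\subsection{Pl\"ucker coordinates}
The following proposition makes no distinction between critical and non-critical indices.

\begin{proposition}\label{prop:plucker}
Let $x_0\in X_{\cl}$. There are morphisms $\be_i:\cR_A(\Delta_i)\to\wedge^iD$ for $0\le i\le d$, a Zariski open neighborhood $V$ of $x_0$, and an adapted triangulation $P_{u,\bullet}$ of $D_u$ for each $u\in V$, such that every $\be_{i,u}$ is non-zero and lands in $\wedge^iP_{u,i}$.
\end{proposition}

\begin{proof}
We argue by induction, starting from $\be_0=\mathrm{id}$, $V=X$ and $P_{u,0}=0$. Let $0\le i<d$. Suppose that we have $\be_0,\dotsc,\be_i$, a neighborhood $V$, and for each $u\in V$ saturated submodules $P_{u,0}\subset\dotsb\subset P_{u,i}$ of $D_u$, such that for $1\le j\le i$:
\begin{itemize}
\item $P_{u,j}/P_{u,j-1}\simeq\cR_{L(u)}(\tilde\delta_{j,u})$ with $\tilde\delta_{j,u}\sim\delta_{j,u}$, and
\item $\be_{j,u}$ is non-zero and lands in $\wedge^jP_{u,j}$.
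\end{itemize}
At a classical point of $V$, Lemma \ref{lem:unique}(b) shows that this chain is the beginning of the triangulation in (RF4). So the notation is consistent.

Composing $\be_i\otimes\mathrm{id}$ with the map $c$ of Section \ref{subsec:exterior}, and twisting, gives a morphism
\[
g:\wedge^{i+1}D\longrightarrow(\wedge^{i-1}D\otimes\wedge^{i+2}D)(\Delta_i^{-1}).
\]
Let $u\in V$. By Corollary \ref{cor:saturate}, $\be_{i,u}$ is injective, so it sends a generator to a non-zero-divisor times a generator of $\wedge^iP_{u,i}$. Lemma \ref{lem:exterior}(a) gives
\[
\ker g_u=\wedge^iP_{u,i}\otimes D_u/P_{u,i}.
\]
Put $\eta_u=\Delta_{i+1,u}(\tilde\delta_{1,u}\dotsm\tilde\delta_{i,u})^{-1}$, which is homothetic to $\delta_{i+1,u}$. The space $H_u$ of Lemma \ref{lem:lift}, formed with $g$ and $\Delta_{i+1}$, is then
\begin{equation}\label{eq:H}
H_u=\Hom\bigl(\cR_{L(u)}(\Delta_{i+1,u}),\ker g_u\bigr)\simeq\Hom\bigl(\cR_{L(u)}(\eta_u),D_u/P_{u,i}\bigr).
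\end{equation}
By Lemma \ref{lem:unique}(a), $\dim H_{x_0}\le1$. If $y\in X^{\nc}_{\cl}\cap V$, then $\eta_y=\delta_{i+1,y}$, and the inclusion of $P_{y,i+1}/P_{y,i}$ gives a non-zero element of $H_y$. Since $X^{\nc}_{\cl}$ is Zariski dense, Lemma \ref{lem:lift} provides $\be_{i+1}:\cR_A(\Delta_{i+1})\to\wedge^{i+1}D$ with $g\circ\be_{i+1}=0$ and $\be_{i+1,x_0}\ne0$.

Using Lemma \ref{lem:fibers}, shrink $V$ so that $\be_{i+1,u}\neq0$ for all $u\in V$. Under \eqref{eq:H}, $\be_{i+1,u}$ corresponds to a non-zero morphism $\cR_{L(u)}(\eta_u)\to D_u/P_{u,i}$. By Corollary \ref{cor:saturate}, its image lies in a saturated submodule of rank one whose character is homothetic to $\delta_{i+1,u}$. Let $P_{u,i+1}$ be the preimage of that submodule in $D_u$. Then $\be_{i+1,u}$ lands in
\[
\wedge^iP_{u,i}\otimes P_{u,i+1}/P_{u,i}=\wedge^{i+1}P_{u,i+1},
\]
which completes the induction.
\end{proof}

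\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $D$ be a refined family of $\PG$-modules over $X$ and let $x_0\in X_{\cl}$. Let $0=i_0<\dotsb<i_\ell=d$ be the indices of the non-critical steps of $P_{x_0,\bullet}$. There are an affinoid neighborhood $U=\Sp B$ of $x_0$ and a parabolization $P^{\nc}_\bullet$ of $D|_U$, of length $\ell$, with the following properties.
\begin{enumerate}
\item For every $u\in U$, the fiber $D_u$ has an adapted triangulation $P_{u,\bullet}$ in which the steps $P_{u,i_j}$ are non-critical and
\[
P_j^{\nc}\otimes_BL(u)=P_{u,i_j}\qquad(0\le j\le\ell).
\]
Thus $P^{\nc}_\bullet\otimes_BL(u)$ is a subparabolization of $P^{\nc}_{u,\bullet}$, and the two coincide for $u=x_0$.
\item For $j<k$, the quotient $P^{\nc}_k/P^{\nc}_j$ is a refined family over $U$, with characters $\delta_{i_j+1},\dotsc,\delta_{i_k}$ and classical points $X_{\cl}\cap U$.
\end{enumerate}
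\end{theorem}

The triangulation in (a) is the canonical one wherever the latter is defined; see Remark \ref{rem:canonical}.

\begin{proof}
Take $\be_i$, $V$ and $P_{u,\bullet}$ from Proposition \ref{prop:plucker}. Let $i$ be one of the $i_j$. Then $\be_{i,x_0}$ is a non-zero morphism
\[
\cR_{L(x_0)}(\Delta_{i,x_0})\longrightarrow\wedge^iP_{x_0,i}\simeq\cR_{L(x_0)}(\Delta_{i,x_0}).
\]
It is therefore an isomorphism onto the direct summand $\wedge^iP_{x_0,i}$ of $\wedge^iD_{x_0}$, and so it is split. By Lemma \ref{lem:open}, all the $\be_{i_j}$ are split over some affinoid neighborhood $U\subset V$ of $x_0$. By (RF4) we may choose $U$ so that $X_{\cl}\cap U$ is Zariski dense in $U$. Now Lemma \ref{lem:glue} shows that each $P_{u,i_j}$ is non-critical, and that
\[
P_j^{\nc}=\{v\in D|_U: v_u\in P_{u,i_j}\text{ for all }u\in U\}
\]
is a saturated $\PG$-submodule with fibers $P_{u,i_j}$. These submodules are nested by their definition. This proves (a).

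For (b), we first check that $Z_C\cap U$ is Zariski dense in $U$ for every $C$. A function on $U$ which vanishes on this set vanishes at each point of $X_{\cl}\cap U$, because $Z_C$ accumulates there. So the function is zero.

Put $G=P_k^{\nc}/P^{\nc}_j$. Axiom (RF2) is inherited from $D$. Axiom (RF3) holds because $G_x=P_{x,i_k}/P_{x,i_j}$ at classical points $x$. For $y\in Z_C\cap U$, the induced triangulation of $G_y$ has parameter $(\delta_{i_j+1,y},\dotsc,\delta_{i_k,y})$, so it is non-critical. This gives (RF4). Finally, the $\tau$-Hodge--Tate--Sen weights of the fibers of $G$ are the roots of the specializations of a monic polynomial in $B[T]$, the $\tau$-component of the Sen polynomial \cite[\S6.2]{KPX}. This polynomial agrees with $\prod_{i_j<i\le i_k}(T-\kappa_{i,\tau})$ on the dense set $Z_C\cap U$, hence everywhere. This is (RF1).
\end{proof}

\begin{remark}
The proof of (a) uses little of the definition of a refined family. It needs an adapted triangulation at $x_0$, and triangulations with parameter exactly $(\delta_{i,y})_i$ at a Zariski dense set of points $y$. It also needs the $d$ characters to be pairwise non-homothetic at $x_0$ and at those $y$. No fiber has to be crystalline.
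\end{remark}

\begin{remark}\label{rem:canonical}
The theorem is phrased in \cite{Bergdall} in terms of canonical triangulations, which presupposes that adapted triangulations are unique near $x_0$. This is true whenever no ratio $\phi_i(x_0)/\phi_j(x_0)$ with $i\ne j$ is an $e_K$-th root of unity. In particular it is always true for $K$ unramified over $\Q_p$.

Indeed, let $\eta=\delta_i/\delta_j$, and shrink $U$ so that $\eta_u(p)$ has constant $p$-adic valuation $m$. If $\eta_u\sim1$, then $m\in\Z$ and $\eta_u(a)=a^m$ for all $a\in\Q_p^\times$. This is a Zariski closed condition on $u$. By (RF2), it holds at $x_0$ only if $(\phi_i(x_0)/\phi_j(x_0))^{e_K}=1$. So the $\delta_{i,u}$ are pairwise non-homothetic near $x_0$, and Lemma \ref{lem:unique}(b) applies.

For ramified $K$, uniqueness can fail arbitrarily close to $x_0$. Take $p$ odd and $K=\Q_p(\sqrt p)$. Let $X$ be a small polydisc around $x_0=\unr(-1)z^{(-1,-1)}$ in the space of characters of $K^\times$, with universal character $\eta$. Then $\cR_A\oplus\cR_A(\eta)$ is a refined family with characters $(1,\eta)$. The eigenvalues at $x_0$ are $1$ and $-1$, so $x_0$ is very $\varphi$-regular in the sense of \cite{Bergdall}. The points $z^{(p^n-1,-p^n-1)}$ converge to $x_0$, and at each of them either summand is the first step of an adapted triangulation. This is why Theorem \ref{thm:main}(a) is stated so as not to rely on uniqueness.
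\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem{Bergdall} J.~Bergdall, \emph{Paraboline variation over $p$-adic families of $(\varphi,\Gamma)$-modules}, Compos. Math. \textbf{153} (2017), 132--174; arXiv:1410.3412.

\bibitem{Berger} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008), 13--38.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.

\bibitem{Chenevier} G.~Chenevier, \emph{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 963--1019.

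\bibitem{CMQ} A.~Conti, M.~Moakher and J.~Quast, \emph{The trianguline variety for reductive groups}, arXiv:2607.02215.

\bibitem{EGH} M.~Emerton, T.~Gee and E.~Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem{KPX} K.~S. Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014), 1043--1115.

\bibitem{Kisin} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{153} (2003), 373--454.

\bibitem{Liu} R.~Liu, \emph{Triangulation of refined families}, Comment. Math. Helv. \textbf{90} (2015), 831--904.

\bibitem{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\end{thebibliography}

\end{document}
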